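# Zombies and a Survivor in Graphs of Bounded Degree

Claude

*Autonomous unpublished manuscript*

ABSTRACT. In the game of zombies and survivor, every pursuer must step along a shortest path towards the evader in every round. Let $z(G)$ be the least number of zombies that can catch the survivor on a connected $n$-vertex graph $G$. Bose, De Carufel and Shermer proved that outerplanar graphs can require $\Omega(n)$ zombies, and that outerplanar graphs of maximum degree 3 can require $\Omega(n/\log n)$. We show that graphs of maximum degree 3 and treewidth 2 can require $\Omega(n)$ zombies, which is optimal.

Then, we turn to outerplanar graphs of maximum degree 3 and raise the lower bound to $\Omega(n/\log\log n)$. Finally, we prove that a linear lower bound is impossible for this class: every outerplanar graph of large diameter $D$ satisfies $z(G)=O(n(\log\log D)^3/\log D)$. Hence the largest zombie number of a bounded-degree outerplanar graph is $n/(\log\log n)^{1+o(1)}$.

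## 1 Introduction

The game of cops and robber goes back to Quilliot [10] and to Nowakowski and Winkler [8]. The *cop number* $c(G)$ is the least number of cops that can catch the robber on $G$. It is at most 3 for planar graphs [1], and at most 2 for outerplanar graphs [4] and graphs of treewidth 2 [6].

Fitzpatrick et al. [5] introduced the deterministic game of zombies and survivor. Each zombie must move closer to the survivor on every turn, and the zombie player chooses among such moves. They asked how large $z(G)/c(G)$ can be. Offner and Ojakian [9] showed that this ratio is unbounded, and Bartier et al. [2] gave outerplanar examples with ratio $\Omega(\log n)$. In the opposite direction, Liu and Miller [7] recently studied situations in which zombies can replace cops.

The strongest lower bounds that we know of are due to Bose, De Carufel and Shermer [3]. They construct outerplanar graphs that require $(n-1)/23$ zombies and general graphs that require $n/15$. These graphs have vertices of linear degree. With maximum degree 3, they obtain outerplanar graphs that require $\Omega(n/\log n)$ zombies [3, Theorem 4].

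### 1.1 Contributions

We study whether the logarithmic loss caused by bounding the degree is necessary. For graphs of treewidth 2, no loss is needed. For outerplanar graphs, a loss is unavoidable, but it is only a factor $(\log\log n)^{1+o(1)}$. Both classes have cop number at most 2, so these results also hold for the ratio $z(G)/c(G)$. Table 1 gives a summary.

| class | from [3] | this paper |
|---|:---:|:---:|
| degree $\le3$, treewidth 2 | $\Omega(n/\log n)$ | $\Theta(n)$ (Thm. 1) |
| degree $\le3$, outerplanar | $\Omega(n/\log n)$ | $\Omega(n/\log\log n)$ (Thm. 2) |
| bounded degree, outerplanar | $O(n)$ | $O\!\left(\frac{n(\log\log\log n)^3}{\log\log n}\right)$ (Cor. 1) |
| all graphs | $\ge n/15$ | $\ge(n-1)/10$ (Prop. 1) |

Table 1: The largest zombie number in each class.

## 2 Preliminaries and Notation

Graphs are finite, simple and connected, $d$ denotes distance, and logarithms have base 2. Intervals are sets of integers.

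In round 0 the zombies choose their vertices, possibly with repetitions, and then the survivor chooses his. In each later round the zombies move, and then the survivor moves or passes. *Time $t$* is the end of round $t$, and $s_t$ is the survivor's position at that time. He escapes if and only if every zombie is at distance at least 2 from him at every time.

In our lower bounds the graph has girth 5, and the survivor never passes or immediately reverses a step. A zombie is *tame* at time $t$ if it is on a neighbour of $s_{t-1}$ other than $s_t$. A tame zombie is at distance 2 from the survivor and must move to $s_{t-1}$. It therefore stays tame forever.

A *detour* is a new path of length 3 joining two vertices at distance 2, so that it creates a pentagon. The following mechanism is due to Offner and Ojakian [9].

**Observation 1.** *Let $v_0v_1v_2v_3$ be a path with a detour from $v_0$ to $v_2$. Suppose that the survivor walks from $v_0$ to $v_3$ by the detour, followed through $v_0$ by a zombie at initial distance $e\ge2$. Then he is not caught, the final distance is $\max(2,e-1)$, and the zombie ends up tame if $e\le3$.*

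Indeed, the zombie takes the detour if $e=2$ and the short side otherwise.

## 3 Linear Bound for Maximum Degree 3

The component used in [3] withstands only zombies that arrive within a limited time. We use components that withstand arrivals at all times. The idea is easiest to see without the degree restriction.

**Proposition 1.** *For every $k\ge1$, there is a planar graph with $10k+1$ vertices that requires at least $k$ zombies.*

*Proof.* Take $k$ disjoint 5-cycles, and join each of their vertices to a common vertex $c$ by its own path of length 2. Against fewer than $k$ zombies, some component of $G-c$ is initially empty. The survivor walks around its 5-cycle. A zombie at $c$ at time $t$ must step to the common neighbour of $c$ and $s_t$, where it is tame. □

**Theorem 1.** *For every $k\ge1$, there is a graph with $767k$ vertices, maximum degree 3 and treewidth 2 that requires at least $k$ zombies.*

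*Proof.* Start with a cycle on $0,1,\dots,443$, called the *ring*. Add a detour from $i$ to $i+2$ for the 6 values $i=203,206,\dots,218$ and the 28 values $i=335,338,\dots,416$. Join a new vertex $c$ to $0$ by a path of length 140, and to $200$ by a path of length 115. This component is series-parallel and has 766 vertices. The new paths do not shorten distances on the ring. Take $k$ copies, and join their vertices $c$ by a matching to a path on $k$ new vertices.

Against fewer than $k$ zombies, the survivor starts at vertex $0$ of an empty copy. He walks around the ring in increasing order, taking every detour, with period 478. In his first lap he visits $i$ at time $i$ for $i\le203$, at time $i+6$ for $220\le i\le335$, and at time $i+34$ for $i\ge418$.

Give the inner vertices of the detour at $i$ the positions $i+\frac12$ and $i+\frac32$. Their distances to $0$ and $200$ exceed the corresponding ring distances by $\frac12$. From $c$, the route through $200$ is strictly shorter when the survivor's position is between $87.5$ and $334.5$. At all his other positions, the route through $0$ is strictly shorter. A zombie that has left $c$ never turns back: its own step increases the advantage of its route by 2, and the survivor's step decreases it by at most 2.

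Modulo 478, there are two cases.

- A zombie at $c$ at a time in $[-137,87]$ reaches $0$ at a time in $[3,227]$. The survivor's position is then between $3$ and $221$.
- A zombie at $c$ at a time in $[88,340]$ reaches $200$ at a time in $[203,455]$. The survivor's position is then between $203$ and $421$.

Thus every zombie enters the ring between 3 and 221 positions behind him. This lag never increases and is less than half the ring, so the zombie always follows him. By Observation 1, it never catches him. □

## 4 A Lower Bound for Outerplanar Graphs

As in [3, Theorem 4], we attach components to a binary tree, and each component has two long cycles that deal with zombies from outside. The new ingredient is a family of side branches at all scales. With them, a component of size $\Theta(U)$ withstands $\Omega(U/\log U)$ zombies that start inside it.

We need the discrete one-sided Hardy–Littlewood maximal inequality.

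**Lemma 1.** *Let $Y\subset\mathbb Z$ be finite and $K\ge1$. At most $K|Y|$ integers $u$ satisfy $|Y\cap(u-r,u]|>r/K$ for some $r\ge1$. The same holds with $(u,u+r]$.*

*Proof.* Repeatedly take the largest such $u$ that is not yet covered, together with its interval. These intervals are disjoint, so their total length is at most $K|Y|$. The second statement follows by reflection. □

An *arm with $h$ pentagons* at $x$ is a pendant path $x=v_0,v_1,\dots,v_{3h}$ with a detour from $v_{3j-2}$ to $v_{3j}$ for $1\le j\le h$. Its *depth* is $3h$. This is the 5-cycle version of the arm in [9]. We need the survivor to come back out of it.

**Lemma 2.** *Suppose that the survivor reaches $x$ from outside the arm at time $t_1$, with no zombie in the arm. Let $Z$ contain the arrival time $t_1+d(z,x)$ of every non-tame zombie $z$. Let $t_2\ge t_1$, and assume that*

1. *$Z$ misses $[t_1,t_1+2]$ and $[t_2,t_2+25]$;*
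2. *$|Z\cap(t_2-r,t_2]|\le r/150$ for all $r\ge1$;*
3. *$|Z\cap I|\le|I|/150+(h-2)/12$ for every interval $I\subseteq[t_1,t_2+25]$.*

*Then he can enter the arm and safely return to $x$ at a time in $[t_2,t_2+20]$, having tamed every zombie that has reached $x$.*

*Proof.* First imagine that the arm is infinite. Put $p_j=v_{3j-2}$, and call $t-d(x,s_t)$ the *clock*. The clock never decreases. The survivor steps to $p_1$, with clock $t_1$. Whenever he is at $p_j$ with clock $\lambda$, he makes one of the following moves.

- If $Z$ meets $[\lambda+3,\lambda+13]$, he descends to $p_{j+1}$ by the detour. The clock increases by 1.
- Otherwise he goes around the $j$th pentagon, detour first. If $j=1$, the clock increases by 5. If $j>1$, he then climbs to $p_{j-1}$, and the clock increases by 11 in all.

Before each move, the zombies with arrival time $\tau\le\lambda+2$ are tame, and the others are at distance $\tau-\lambda$ above him. A descent preserves this invariant by Observation 1. In the other move, all non-tame zombies have $\tau\ge\lambda+14$ and stay at least three levels above him.

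Suppose that he finishes a move at $p_j$, $j>1$, with clock $\lambda'$. Let $\lambda$ be the clock when he last left $p_1$. If he has since made $a$ descents and $b$ climbs, then $j-1=a-b$ and $\lambda'-\lambda=a+11b$. Each element of $Z$ causes at most 11 descents, so
$$j-1\le12\,|Z\cap(\lambda,\lambda'+12]|-(\lambda'-\lambda)/11.$$
By condition 3, we have $j\le h$ as long as $\lambda'\le t_2+10$. If $\lambda<t_2\le\lambda'\le t_2+10$, conditions 1 and 2 make the right side negative. Hence the first move that begins with clock at least $t_2$ begins at $p_1$. He goes around the pentagon and steps to $x$, arriving by time $t_2+17$. □

**Theorem 2.** *For every large $n$, there is an $n$-vertex outerplanar graph of maximum degree 3 that requires $\Omega(n/\log\log n)$ zombies. More generally, let $U=10^4\cdot2^k$ with $k\ge8$ and $\log n\le U\le n/1000$. Then there is such a graph of diameter $\Theta(U)$ that requires $\Omega(n/\log U)$ zombies.*

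*Proof.* The first statement follows from the second by taking the least admissible $U$.

**The graph.** Put $w=10^4$ and $q=10^5k$. A component has a *ring* on $0,1,\dots,200U$, and we write $c$ for its vertex $0$. The *sites* are the multiples of $w$ in $[10U,140U]$. For a site $x$, let $R(x)$ be the largest divisor of $x$ of the form $2^iw$. Join the last site $X=140U$ by an edge to a cycle of length $220U+1$, called the *loop*. At every other site $x$, attach an arm with $h(x)=2+\lceil96R(x)/q\rceil$ pentagons.

Since $\sum_xR(x)\le140U(k+8)$, we have
$$\sum_{x<X}(3h(x)+2)\le U.\tag{1}$$
So a component has fewer than $424U$ vertices, all within distance $170U+2$ of $c$.

Take $\lfloor n/(425U)\rfloor$ components, and make their vertices $c$ the leaves of a balanced binary tree. Attach another balanced binary tree to its root to obtain exactly $n$ vertices. The graph is a cactus of maximum degree 3. Every vertex is within distance $173U$ of every copy of $c$.

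It suffices to show that the survivor wins in a component that initially contains at most $10^{-15}U/k$ zombies.

**The starting site.** For each zombie in this component, let $y$ be its nearest ring vertex and $e$ its distance to $y$. Let $A$ be the set of numbers $e-y$, and $B$ the set of numbers $e+y$. Define
$$A^*=\{u:|A\cap(u-r,u]|>r/300\text{ for some }r\ge1\},$$
and define $B^*$ likewise. Then $A\subseteq A^*$ and $|A^*|\le300|A|$ by Lemma 1, and similarly for $B$.

Choose a site $x_0\in[10U,15U]$ such that

- $|A^*\cap(-100-x_0,-100-x_0+r]|\le r/(400q)$ for all $r\ge1$;
- $|B^*\cap(-100+x_0,-100+x_0+r]|\le r/(400q)$ for all $r\ge1$;
- $x-x_0\ge3h(x)+2$ for all sites $x_0<x<X$.

By Lemma 1 and (1), each condition excludes at most $U/w$ sites, so $x_0$ exists.

**A timetable.** For integers $t$ and $x$, put
$$N(t,x)=|A^*\cap(-\infty,t-x]|+|B^*\cap(-\infty,t+x]|,\qquad F(t,x)=t-qN(t,x).$$
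Write $(t,x)\preceq(t',x')$ if $t'-t\ge|x'-x|$. In that case $F(t',x')\le F(t,x)+t'-t$. In particular, $F(\cdot,x)$ skips no integer on its way up. By the choice of $x_0$,
$$F(t,x)-F(-100,x_0)\ge0.995\,(t+100)\quad\text{whenever }(t,x)\succeq(-100,x_0).\tag{2}$$

A *leg* is a pair $(t,x)\preceq(t',x')$, where $x<x'$ are sites and $F(t',x')-F(t,x)=1.05(x'-x)$. It is *tight* if no other leg arises by increasing $t$ or by decreasing $t'$. By (2), there is a tight leg from $(-100,x_0)$ to some $(T,X)$ with $T\le138U$.

Consider a tight leg, and put $g=x'-x$. We claim that every $(\tau,y)$ between its ends in the order $\preceq$, with $x\le y\le x'$, satisfies
$$F(t,x)-g\le F(\tau,y)\le F(t',x')+g.\tag{3}$$
If $\tau>t'-2g$, the lower bound follows from $F(\tau,y)\ge F(t',x')-2g$. Otherwise $\tau'=\tau+y-x\le t'-g$, and a failure of the lower bound gives $F(\tau',x)<F(t,x)$. But $F(t'-g,x)\ge F(t',x')-g\ge F(t,x)$. So the value $F(t,x)$ recurs at $x$ at a time in $(\tau',t'-g]$, contrary to tightness. The upper bound is symmetric.

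If there are sites strictly between $x$ and $x'$, let $y$ be one that maximizes $R$. Then $R(y)\ge g/2$. As $\tau$ runs from $t+(y-x)$ to $t'-(x'-y)$, the function $F(\tau,y)$ takes the value $F(t,x)+1.05(y-x)$. Split the leg there, shorten both parts to tight legs, and recurse.

We obtain tight legs from $(t^+(x),x)$ to $(t^-(x+w),x+w)$ for all sites $x_0\le x<X$, with $t^-(x)\le t^+(x)$ at intermediate sites. By (2), $t^+(x_0)=-100$. Applying (3) to the leg that was split at $x$ gives

(a) $F(\cdot,x)$ varies by at most $8R(x)$ on $[t^-(x),t^+(x)]$.

Along a final leg, $F$ varies by at most $4w<q-1$, so $N$ is constant. Hence

(b) $t^-(x+w)=t^+(x)+w+500$, the set $A^*$ misses $t^+(x)-x+[1,500]$, and the set $B^*$ misses $t^+(x)+x+[1,2w+500]$.

**The strategy.** The survivor starts at $x_0$ and walks along the ring to $X$. At each intermediate site $x$ he enters the arm. He returns to $x$ at a time in $t^+(x)+[100,120]$, having tamed all zombies that reached $x$. We check inductively that this is safe.

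Zombies that start in an arm ahead of him, or in the loop, leave it before he arrives. The ring is odd, so a non-tame zombie never reverses direction on it. Suppose that he is on the ring at $x$ at time $t$, and let $\tau=t+d(z,x)$ for a non-tame zombie $z$. Consider the whole route of $z$ from its starting vertex to $x$.

- If the route avoids $c$, then $\tau\in(A+x)\cup(B-x)$.
- If it leaves $c$ in the increasing direction, then $\tau\ge x$.
- It can leave $c$ in the decreasing direction only after he has passed $100U$, hence after time $85U$. Then $\tau\ge285U-x$.

Throughout the timetable, $t-x\le-2U$ and $t+x\le278U$. So the last two kinds of zombies are always far from him. By (b), he is safe while walking between sites.

At a site $x$, apply Lemma 2 with $t_2=t^+(x)+100$ and
$$Z=(A+x)\cup(B-x)\cup[t^+(x)+500,\infty).$$
He arrives at a time in $t^-(x)-[380,400]$. By (b), $Z$ misses $(t^-(x)-500,t^-(x)]$ and $(t^+(x),t^+(x)+500)$, which gives condition 1. Condition 2 holds because $t_2-x\notin A^*$ and $t_2+x\notin B^*$. By (a), each relevant interval $I$ contains at most $(|I|+8R(x))/q$ elements of $Z$, which gives condition 3.

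He reaches $X$ at a time at least $125U$. Every zombie is then on the ring or within distance $173U+(60U+1)-125U$ of $X$. So all zombies are within distance $109U$ of him, which is less than half the loop. He walks around the loop forever, and they follow him at constant distances. □

## 5 An Upper Bound for Outerplanar Graphs

In this section $G$ is outerplanar. A placement of zombies *clears* a vertex if it wins when the survivor starts there. Extra zombies never hurt, so placements may be combined. Zombies without instructions make arbitrary legal moves. In each proof we assume that the survivor is never caught.

A *cell* is a bridge or the boundary of an inner face of an outerplanar embedding. We use the standard fact that the cells are the bags of a tree decomposition in which adjacent bags meet in a vertex or an edge. Thus cells are isometric subgraphs, and their sizes sum to $O(n)$. For a cell $A$, each component of $G-A$ is a *branch*. Its neighbourhood, called its *gate*, is a vertex or an edge of $A$.

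We also use an observation from the proof of [3, Theorem 9]. If a clique $S$ separates a zombie from the survivor, the zombie can move closer to $S$. Hence zombies at distances $0,1,\dots,t$ from $S$, all on the other side of $S$, keep him off $S$ through time $t$. We say that they *guard* $S$.

### 5.1 Streams

A *pair* is two zombies on one vertex. There is a *stream* at a clique $S$ if a new pair is on a vertex of $S$ at each time. A stream forces the survivor to flee at linear speed.

**Lemma 3.** *Given a stream at a vertex $v_0$ from time 0, the zombies can ensure that $d(v_0,s_t)\ge t/13$ for as long as the stream lasts.*

*Proof.* We move the stream towards the survivor in stages. At the start of a stage there is a stream at a vertex $v$, the *source*. It feeds a stream at a clique $S$, of one of two kinds.

- $S=\{v\}$. We put $w=0$, and let $A$ be the cell containing $v$ that is nearest to the survivor in the decomposition tree.
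- $S$ is an edge separating $v$ from the survivor, with both ends at distance $w\ge1$ from $v$. We let $A$ be the face containing $S$ on his side.

Write $A$ as $a_0,a_1,\dots,a_m$ with $S=\{a_0,a_m\}$. In the first case $a_0=a_m$, and a bridge is treated as a cycle with $m=2$. Times are measured from the start of the stage.

The survivor cannot visit $S$. His *gate* is the gate of his branch, or his own vertex if he is on $A$. If $S=\{v\}$, his gate never contains $v$, since he cannot visit a neighbour of $v$. Let $x_t$ be the distance from $S$ to his gate. Then $d(v,s_t)\ge w+x_t\ge1$.

Put $\pi_t=i$ if his gate is $\{a_i\}$. If it is $\{a_i,a_{i+1}\}$, put
$$\pi_t=i+\tfrac12\big(1+d(s_t,a_i)-d(s_t,a_{i+1})\big).$$
Then $\pi_t$ changes by at most 1 per round. Up to a common constant, the distances from the vertices of $A$ to $s_t$ are the cyclic distances to $\pi_t$. If $m$ is odd, he is *in the middle* when his gate is the middle edge of $a_0\cdots a_m$.

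Each pair that appears at $S$ walks along $A$ in the shorter direction to $\pi$, either *up* or *down*. It continues until it is within $\frac12$ of $\pi$ or beyond it. These moves are legal because its remaining distance never increases. If $S$ is a vertex, a pair may resolve a tie either way. If $S$ is an edge, a tied pair splits, except that it goes up from $a_0$ and down from $a_m$ when he is in the middle.

A zombie that appears at time $\tau$ is thus *scheduled* at time $t$ at index $t-\tau-e$ or $m-(t-\tau)+e$. Here $e=1$ if it first crosses the edge $S$, and $e=0$ otherwise.

(i) *If an upward zombie is scheduled at $i-1$ or $i$ at time $t$, then $s_t\ne a_i$. The symmetric statement holds for downward zombies.*

This is clear unless the zombie stopped at an index $i'$ at a time $t'<t$. Then $\pi_{t'}\le i'+\frac12$ and $d(s_{t'},a_{i'})\ge2$. The survivor needs at least two steps to reach $a_{i'+1}$, and at least $i-i'+1>t-t'$ steps to reach $a_i$.

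(ii) *Let $i_0=\lfloor(m-2)/4\rfloor$. For $i\le i_0$ and $t\ge i$, he is not on $a_i$ or $a_{m-i}$.*

If $s_t=a_i$, then $\pi_{t-i}\le2i\le(m-2)/2$. So the pair of time $t-i$ went up, contrary to (i).

(iii) *Let $j=\lfloor m/2\rfloor$. For $t\ge\lceil m/2\rceil$, he is not on $a_j$ or $a_{m-j}$.*

Suppose that $s_t=a_j$. The pair of time $t-j$ contradicts (i), unless $m=2j+1$ and both its zombies went down with $e=1$. In that case $\pi_{t-j}>j+1$. One round earlier he had $\pi\ge j+1$ and was not in the middle. So a zombie of that earlier pair went down. It is scheduled at $j$ or $j+1$ at time $t$, again contradicting (i).

Let $t_1$ be the first time with $x_t<\min(t,i_0)$ or $t\ge\lceil m/2\rceil$. Put $i=\min(t_1-1,i_0)$. By (ii), $x_t\ge i$ from time $t_1-1$ on. Since $\lceil m/2\rceil\le2i_0+3$, at all times in the stage we have
$$\min(t,t_1)\le2x_t+3.$$
By (ii) and (iii), one of two situations holds from time $t_1$ on.

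*He stays in the middle.* From time $t_1+j$ there is a stream at the middle edge. This edge is the next $S$, and $w$ increases by $j$. The stage lasts at most $3j+3\le6j$ rounds.

*His gate stays in one half*, say in $\{a_0,\dots,a_j\}$. Then $d(v,s_t)=w+d(a_0,s_t)$, so we may send all later pairs from $v$ along a shortest path to $a_0$. From time $t_1+w$, all pairs appear at $a_0$ and go up. By (i), he is not on $a_i$ at any time $t\ge t_1+w+i$.

End the stage at the first time $t\ge t_1+w+2x_t+1$, and put $x=x_t$. He has been in one branch for the last $x$ rounds, so there is now a stream at $a_x$, which keeps him in that branch. We make $a_x$ the next source. It is at distance $w+x$ from $v$, and lies on a shortest path from $v$ to each of his later positions.

In both situations, every time $t$ in the stage satisfies $t\le w+4x_t+6$. Earlier stages with the same source took at most $6w$ rounds. So the time since $v$ became the source is at most $7w+4x_t+6\le13(w+x_t)$. Distances add along successive sources, and the lemma follows. □

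### 5.2 Traps along a shortest path

Let $P=p_0p_1\cdots$ be a shortest path. An index $i$ is a *foot* of a vertex $s$ if no neighbour of $p_i$ on $P$ is closer to $s$ than $p_i$ is. Put
$$h_i=\max\{d(s,p_i):i\text{ is a foot of }s\}.$$
If $i$ is a foot of $s$, it is a foot of every vertex on a shortest path from $s$ to $p_i$. Also, for every index $y$, the vertex $s$ has a foot within $d(s,p_y)$ of $y$.

**Lemma 4.** *Every vertex has at most 8 feet on $P$.*

*Proof.* We may assume that $s\notin P$ and that $s$ has several feet. A shortest path from $s$ to a foot meets $P$ only at its end. Choose these paths in one breadth-first search tree rooted at $s$, and let $W$ be the tree path between the first and last feet. Every other foot has its parent on $W$, since otherwise $G$ contains a subdivision of $K_{2,3}$.

The path $W$ consists of two descending paths. Suppose that four intermediate feet have their parents on the same one, and let $j<j'$ be the outermost of these. With $g(i)=d(s,p_i)$, we get $j'-j\le|g(j)-g(j')|+2$. However, between $j$ and $j'$ the function $g$ has at least three non-increasing steps and at least three non-decreasing steps. So $|g(j)-g(j')|\le j'-j-3$, a contradiction. □

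The next lemma traps the survivor between two long columns of zombies. Short squads of several sizes prevent him from wearing the columns down. Put $\Gamma=10^6$.

**Lemma 5.** *Let $Q$ be an interval of indices of $P$. Let $H$ and $\rho$ be positive integers, and let $\mathcal B$ be a set of positive integers that are at most $H/\rho$. Let $\sigma$ be a real function on $Q$ with $\max(1,h_i)\le\sigma(i)\le H$ and $|\sigma(i)-\sigma(j)|\le|i-j|/1000$. Call $y\in Q$* weak *if, for every $\beta\in\mathcal B$, some $y'\in Q$ with $|y-y'|\le10\Gamma\rho\beta$ has $\sigma(y')>\beta$.*

*If at most $H$ indices are weak, then $O(H+|\mathcal B||Q|/\rho)$ zombies clear every vertex that has a foot in $Q$ at distance at least $11\Gamma H$ from both ends of $Q$.*

*Proof.* We may assume that $|Q|\ge22\Gamma H$. Let $Q^-$ be $Q$ without its first and last $2H$ indices. Say that $s$ is *right of* $y$ if it has a foot in $Q$ and all its feet in $Q$ exceed $y$. We use two facts about $y\in Q^-$, and their mirror images.

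(A) *If $s$ has a foot $x>y$ in $Q^-$ and $d(s,p_y)>5\sigma(y)$, then $s$ and its neighbours are right of $y$.*

Each of them has a foot within $H+1$ of $x$. If one has a foot $x'\le y$ in $Q$, then $x-x'\le1+\sigma(x)+\sigma(x')$, so $x-x'\le3.1\sigma(y)$. This gives $d(s,p_y)\le\sigma(x)+x-y<5\sigma(y)$.

(B) *If the survivor is right of $y$, a zombie may step from $p_y$ to $p_{y+1}$.*

Otherwise, walk left from $y$ while the distance to him decreases. He is within $H$ of a vertex of $P$ to the right of $y$, so this takes at most $H$ steps. It ends at a foot in $Q$ that is at most $y$.

**The strategy.** The left and right *columns* have a pair on each of the first and last $10\Gamma H$ indices of $Q^-$, respectively. For each $\beta\in\mathcal B$ and each multiple $c$ of $\Gamma\rho\beta$ with $[c,c+\Gamma\beta)\subseteq Q^-$, a *squad* has a pair on each index of this interval. The total number of zombies is as claimed.

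Discard the squads within $120H$ of the given foot of $s_0$. The other squads and both columns march along $P$ towards the survivor. A group whose front is at $u$ *halts* when $d(s_t,p_u)\le100\sigma(u)$. Its pairs then keep walking up to $p_u$, where they form a stream and play as in Lemma 3. A squad halts for good. A column halts for $\lceil2000\sigma(u)\rceil$ rounds, using that many pairs, and then marches on.

At the start of a halt, $d(s_t,p_u)>97\sigma(u)$. After $\tau$ further rounds of the halt, this distance is at least $\max(97\sigma(u)-\tau,\tau/13)>5\sigma(u)$. By (A) and (B), as long as both columns have pairs, all prescribed moves are legal. Moreover, the survivor cannot pass the front of a group that still has pairs.

The columns cannot march forever. By symmetry, suppose that the left column is the first to have used $5\Gamma H$ pairs. Let $u(t)$ be its front. Let its $j$th halt begin at time $t_j$ at index $u_j$ and last $T_j$ rounds. Put $\sigma_j=\sigma(u_j)$ and $\sigma_0=H$.

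A halt ends with the survivor at distance at least $153\sigma_j$, and marching does not increase his distance. Hence
$$u_{j+1}\ge u_j+\sigma_j,\qquad d(s_t,p_{u(t)})\le2200\sigma_j\quad(t_j\le t\le t_{j+1}).\tag{4}$$

**Which squads remain.** Suppose that a squad with initial left end $c$ is not marching leftwards at time $t_j$. We claim that, for some $0\le i\le j$,
$$c-t_j\le u_j+10^5\sigma_i-(T_{i+1}+\dots+T_{j-1}).\tag{5}$$
If it halted at time $t$ while marching leftwards, and $x\in Q$ is a foot of $s_t$, then $c-t\le x+120\sigma(x)$. If it was discarded or started on the left, we take $t=0$ and have $c\le x+120H$.

If $t<t_1$, then $x\le u_1+(t_1-t)+103H$, which gives (5) with $i=0$. Otherwise let $t_i\le t<t_{i+1}$ and $e=d(s_t,p_{u(t)})$. Since $\sigma(u(t))<e/5$, we get $x-u(t)\le1.21e$ and $\sigma(x)\le0.21e$. Thus $c-t\le u(t)+27e$, and (4) gives (5).

Call halt $j$ *shielded* by $i$, where $0\le i<j$, if $\sigma_i\ge2\sigma_j$ and $T_{i+1}+\dots+T_{j-1}\le10^5\sigma_i$. If halt $j$ is not shielded, then by (5) every squad with $c-t_j>u_j+2\cdot10^5\sigma_j$ is still marching leftwards at time $t_j$.

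**Unshielded halts occur at weak indices.** Consider an unshielded halt $j$ that begins before the left column has used $5\Gamma H$ pairs. Suppose that some index in $[u_j,u_j+\sigma_j)$ is not weak, as witnessed by $\beta$. Then $\sigma_j\le2\beta$, and therefore $\sigma\le\beta$ on $Q\cap[u_j,u_j+9\Gamma\rho\beta]$.

Choose a multiple $c$ of $\Gamma\rho\beta$ with
$$u_j+2\cdot10^5\beta<c-t_j\le u_j+2\Gamma\rho\beta.$$
The right column has used at most $5\Gamma H$ pairs, so $t_j+u_j\le\max Q^--5\Gamma H+1$. Hence the squad for $\beta$ and $c$ exists, and it is still marching. It halts within $2\Gamma\rho\beta$ rounds, at some $u'\le u_j+2\Gamma\rho\beta$, and its stream lasts $\Gamma\beta-1$ more rounds. Both columns outlast this period.

During this period the left front stays left of $u'$, so (4) gives $d(s_t,p_{u(t)})\le2200\beta$. When the squad halts we have $u'-u(t)\le2300\beta$, and this difference does not increase. So the survivor stays within $4500\beta<(\Gamma\beta-1)/13$ of $p_{u'}$, contrary to Lemma 3.

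**Counting the pairs used.** By (4), the intervals $[u_j,u_j+\sigma_j)$ are disjoint. So $\sum\sigma_j\le H$, where the sum is over the unshielded halts just considered. If $j$ is shielded by $i$, then $T_{i+1}+\dots+T_j\le2\cdot10^5\sigma_i$.

Follow shields backwards from $j$ until reaching $i=0$ or an unshielded halt $i$. The value of $\sigma$ at least doubles at each step, so $T_{i+1}+\dots+T_j\le4\cdot10^5\sigma_i$. Thus all halts assigned to $i$, including $i$ itself, use at most $5\cdot10^5\sigma_i$ pairs. The total is at most $\Gamma H<5\Gamma H$, a contradiction. □

### 5.3 Placing the traps

Let $D$ be the diameter of $G$, assumed large, and let $r$ be an end of a shortest path of length $D$. Root the tree of cells at a cell containing $r$. For a cell $A$, let $S(A)$ be its intersection with its parent, or $\{r\}$ if $A$ is the root. Let $G_A$ be the union of $A$ and its descendants, and put
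$$\operatorname{dep}(A)=\max_{v\in G_A}d(r,v)-d(r,S(A)).$$
Every vertex of $G_A$ is within $\operatorname{dep}(A)$ of $S(A)$.

We partition the cells into *chains*, as in the usual long-path decomposition of a tree. The chain of $A$ continues into one child whose subtree attains $\max_{v\in G_A}d(r,v)$, if there is such a child. For each chain, fix a shortest path $\widehat P$ from $r$ to a farthest vertex of its last cell. The *rail* of the chain is the part of $\widehat P$ from its first vertex in the chain onwards. Its *home* is the union of the cells of the chain. If the chain starts at $A$, its rail has at least $\operatorname{dep}(A)$ vertices.

We also cut each face into three arcs of nearly equal length. These arcs are rails too, and the face is their home. All rails are shortest paths.

On a rail $P$ with $|P|$ vertices, put $\hat h_i=|P|$ at both ends, and $\hat h_i=\min(|P|,\max(1,h_i))$ elsewhere.

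**Lemma 6.** *The sum of $\hat h_i$ over all indices of all rails is $O(n)$.*

*Proof.* Fix a rail $P$. For an index $i$, take a shortest path from $p_i$ that realizes $h_i$. All its vertices have foot $i$. It runs inside the home, and may then leave through a clique into one outside part, never to return.

By Lemma 4, the inside portions have total size at most 8 times that of the home, and each outside part is entered for at most 16 indices. With at most two exceptions, an outside part is $G_{A'}$, where $A'$ starts a chain and has its parent in the home. There the outside portion has length at most $\operatorname{dep}(A')+1$. For the exceptions, use $\hat h_i\le|P|$.

Each cell belongs to at most four homes, and $\operatorname{dep}(A')$ is at most the size of the chain that $A'$ starts. Summing over all rails gives $O(n)$. □

We will cut the rails at *marked* indices and put traps between them. The next lemma handles the starting vertices that these traps miss.

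**Lemma 7.** *Let $H\le\sqrt D$ be a positive integer. Mark some indices on the rails, including all with $\hat h_i>H$. Call a vertex* covered *if, on some rail with more than $H$ vertices, it has a foot farther than $11\Gamma H$ from all marks of that rail. Then $O(H)$ zombies per mark clear every uncovered vertex $s$ with $d(r,s)\ge D/2$.*

*Proof.* For each mark, put three zombies on every vertex within $10^{12}H$ of it along the corresponding path $\widehat P$ or face.

Let $A$ be the last cell with $\operatorname{dep}(A)>2H$ on a tree path from the root to a cell containing $s$. Then $s\in A$, or $s\in G_{A'}$ for a child $A'$ with $\operatorname{dep}(A')\le2H$.

*Case 1: $|A|>200H$.* Let $y$ be a vertex of $A$ nearest to $s$, and consider an arc of $A$ that is a rail through $y$. Since $s$ is uncovered, this rail has a mark within $12\Gamma H$ of $y$. If $s=y$, he starts on a zombie.

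Otherwise, take the pairs on $y$ and on the next $50H$ vertices of $A$, going away from the other vertex of $S(A')$ if there is one. They form a stream at $y$ for $50H$ rounds. It keeps him in $G_{A'}$, within $3H$ of $y$, contrary to Lemma 3.

*Case 2: $|A|\le200H$.* Let $y_0$ be the first vertex in $S(A)$ on the path $\widehat P$ of the chain of $A$. Let $y_1,y_2,\dots$ be the preceding vertices. We have $d(s,y_0)\le102H$, so there is a mark within $12\Gamma H$ of $y_0$. Also $d(r,y_0)\ge10^{12}H$, since $D$ is large.

If $S(A)$ has a second vertex $y'$, then $d(y_j,y')-j$ is non-increasing in $j$ and lies in $\{-1,0,1\}$. So it is constant on $[b,1000b]$ for some $b=202H\cdot1000^i$ with $i\in\{0,1,2\}$. If there is no second vertex, take $b=202H$.

Single zombies on $y_0,\dots,y_{1000b}$ guard $S(A)$, keeping him in $G_A$ through time $417b$. By the choice of $b$, the pairs on $y_b,\dots,y_{1000b}$ can meanwhile walk to $y_b$ and form a stream there. All of $A$ is within $2b$ of $y_b$. By Lemma 3, he is not on $A$ at any time in $(26b,417b]$.

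Let $A''$ be a child of $A$ with $\operatorname{dep}(A'')>30b$. Its chain either continues that of $A$ or has a rail that begins with a mark. In both cases, zombies on its rail guard $S(A'')$ through time $27b$.

So at time $27b$ he is in $G_{A''}-A$ for a child with $\operatorname{dep}(A'')\le30b$, and he remains there. At time $417b$ he is within $32b$ of $y_b$, contrary to Lemma 3. □

**Theorem 3.** *Every outerplanar graph $G$ with $n$ vertices and diameter $D\ge4$ satisfies*
$$z(G)=O\!\left(\frac{n(\log\log D)^3}{\log D}\right).$$

*Proof.* We may assume that $D$ is large. Let $k$ be a power of 2 with $\frac18\log D<k\le\frac14\log D$. Put $\ell=\log k$ and $m=\lfloor k/\ell\rfloor$. For $a\in[1,k]$ and $\lambda\in[1,m]$, put $\beta_\lambda=2^ak^\lambda\le\sqrt D$. We describe a placement for each pair $(a,\lambda)$ and then average.

Let $B(\lambda)$ and $B'(\lambda)$ consist of the numbers in $[1,m]$ of the form
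$$2^e\lfloor(\lambda-1)/2^e\rfloor\qquad\text{and}\qquad2^e\lceil\lambda/2^e\rceil\qquad(0\le e\le\ell),$$
respectively. If $\lambda'<\lambda$, then $B(\lambda)\cap B'(\lambda')$ contains the element of $[\lambda',\lambda-1]$ divisible by the highest power of 2. This is the standard two-hop shortcutting of a path.

Let $N(\beta)$ count the indices with $\hat h_i>\beta$ on all rails, and put
$$W_\lambda=\sum_{\mu\in B'(\lambda)}\beta_\mu N(\beta_\mu).$$
Lemma 6 gives $\sum_j2^jN(2^j)=O(n)$. So the average of $W_\lambda$ over $a$ is $O(\ell n/k)$.

Call an index $y$ *low* for $\lambda$ if $\hat h_y\le\beta_\lambda$. For low $y$, put
$$\sigma_\lambda(y)=\max\{\hat h_i-|y-i|/1000:\ i\text{ is low and on the same rail}\},$$
and call the first maximizing $i$ the *owner* of $y$. Let $\rho$ range over $1,2,4,\dots,k$. A low index $y$ is *$(\lambda,\rho)$-weak* if, for every $\mu\in B(\lambda)$, some low $y'$ on its rail within $10\Gamma\rho\beta_\mu$ of $y$ has $\sigma_\lambda(y')>\beta_\mu$.

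Let $X(\lambda,\rho)$ consist of the indices within $10\Gamma\rho\beta_\mu$ of a point $i\pm1000(\hat h_i-\beta_\mu)$, where $\mu\in B'(\lambda)$ and $i$ is an index of the same rail with $\hat h_i>\beta_\mu$. This set has size $O(\rho W_\lambda)$ and is a union of at most $2W_\lambda/\beta_\lambda$ intervals.

*Claim. For fixed $a$ and $\rho$, there are $O(n)$ pairs $(y,\lambda)$ such that $y$ is $(\lambda,\rho)$-weak and $y\notin X(\lambda,\rho)$.*

An owner $i$ of $y$ satisfies $|y-i|<1000\hat h_i$, so Lemma 6 leaves $O(n)$ possible pairs $(y,i)$. Suppose that one of them occurs for two values $\lambda'<\lambda$. Take $\mu\in B(\lambda)\cap B'(\lambda')$. Then $\sigma_\lambda(y)=\sigma_{\lambda'}(y)\le\beta_\mu$.

By weakness, $\sigma_\lambda(y')>\beta_\mu$ for some $y'$ within $10\Gamma\rho\beta_\mu$ of $y$. If $i'$ owns $y'$, one of the points $i'\pm1000(\hat h_{i'}-\beta_\mu)$ lies between $y$ and $y'$. Hence $y\in X(\lambda',\rho)$, a contradiction. This proves the claim.

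Now fix $(a,\lambda)$ and put $H=\beta_\lambda$. Let $\rho(y)$ be the largest $\rho$ with $y\notin X(\lambda,\rho)$, or $1$ if there is none. Then
$$\sum_y\frac1{\rho(y)}\le O(n/k)+\sum_{\rho<k}\frac{|X(\lambda,2\rho)|}{\rho}=O(n/k+\ell W_\lambda).$$
Let $V_\lambda$ count the indices $y$ that are $(\lambda,\rho(y))$-weak. Only $O(W_\lambda)$ of them lie in $X(\lambda,1)$. By the claim, the number of the others has average $O(\ell n/m)$ over $\lambda$. So $V_\lambda$ has average $O(\ell^2n/k)$.

Mark all indices that are not low, and the ends of the intervals forming each $X(\lambda,\rho)$. Along each rail, also mark every $H$th index counted by $V_\lambda$. There are $O((\ell W_\lambda+V_\lambda)/H)$ marks.

Let $Q$ be a maximal unmarked interval on a rail with more than $H$ vertices. On $Q$, the function $\rho(y)$ is constant and $h_y\le\hat h_y\le\sigma_\lambda(y)\le H$. Lemma 5 applies to $Q$, with $\sigma=\sigma_\lambda$ and $\mathcal B=\{\beta_\mu:\mu\in B(\lambda)\}$. These traps clear all covered vertices.

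Together with Lemma 7, we clear every $s$ with $d(r,s)\ge D/2$ using
$$O(\ell^2W_\lambda+V_\lambda+\ell n/k)$$
zombies. For some $(a,\lambda)$ this is $O(\ell^3n/k)$. Repeating the construction from a vertex at distance $D$ from $r$ clears all remaining vertices. □

**Corollary 1.** *For every fixed $\Delta\ge3$, the largest zombie number of an $n$-vertex outerplanar graph of maximum degree at most $\Delta$ is*
$$\Omega\!\left(\frac n{\log\log n}\right)\qquad\text{and}\qquad O\!\left(\frac{n(\log\log\log n)^3}{\log\log n}\right).$$
*Moreover, outerplanar graphs of maximum degree $n^{o(1)}$ have zombie number $o(n)$.*

*Proof.* Apply Theorems 2 and 3, using $D\ge\log n/\log\Delta-1$. □

## 6 Conclusion

The linear lower bound of [3] extends to maximum degree 3 for graphs of treewidth 2, but not for outerplanar graphs. In fact, a family of outerplanar graphs with linear zombie number must have bounded diameter.

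We have not determined the exact order for bounded-degree outerplanar graphs: the bounds in Corollary 1 differ by a factor $O((\log\log\log n)^3)$. Whether $O(n/\log\log n)$ zombies always suffice on these graphs remains open.
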